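\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Scal}{\mathcal{S}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ev}{ev}

\title{Lefschetz Defect and the Cohomology Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Lefschetz defect of a smooth complex Fano variety from its rational cohomology ring when the defect is at least three, and from this ring and the first Chern class when it is at least two. Two Fano fourfolds show that the ranges of these formulas are optimal. A third formula, involving Gromov--Witten invariants, holds without restriction. Hence the Lefschetz defect is invariant under symplectic deformation, which extends Verni's theorem on its invariance in smooth families.
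\end{abstract}

\maketitle

\section{Introduction}

The \textit{Lefschetz defect} \(\delta_X\) of a smooth Fano variety \(X\) was defined by Casagrande in \cite{Cas12}. It is the largest dimension of a space of divisor classes which are numerically trivial on one prime divisor of \(X\). A large defect restricts the geometry severely: \(X\) is a product if \(\delta_X\geq 4\) \cite{Cas12}, and there are structure theorems for \(\delta_X=3\) \cite{CRS22} and for \(\delta_X=2\) \cite{Cas26}.

Verni proved in \cite[Theorem 1.1]{Ver25} that \(\delta_X\) is constant in smooth families of Fano varieties. He first shows, adapting a lemma of Voisin \cite{Voi92}, that the contribution of a prime divisor \(D\) is the dimension of \(\Ann([D])\), where
\[\Ann(a):=\{b\in H^2(X,\Q)\mid a\smallsmile b=0\}\qquad\text{for } a\in H^2(X,\Q).\]
He then carries prime divisors from one fiber to another, by means of extension theorems for sections of line bundles. This second step needs a family. One is thus led to ask whether \(\delta_X\) can be read off the underlying manifold, without knowing which classes contain a prime divisor.

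Our main result removes the family from the hypotheses. Throughout, varieties are complex and \(X\) has dimension \(n\geq 2\).

\begin{thm}\label{thm_main}
Let \(X_1\) and \(X_2\) be smooth Fano varieties.
\begin{enumerate}[(i)]
\item If the graded rings \(H^*(X_1,\Q)\) and \(H^*(X_2,\Q)\) are isomorphic, then \(|\delta_{X_1}-\delta_{X_2}|\leq 1\). Moreover \(\delta_{X_1}=\delta_{X_2}\) if one of the two defects is at least \(3\), or if both varieties have pseudo-index at least \(2\).
\item If some such isomorphism sends \(c_1(X_1)\) to \(c_1(X_2)\), then \(\delta_{X_1}=\delta_{X_2}\) as soon as one of the two defects is at least \(2\).
\item If \(X_1\) and \(X_2\) are symplectically deformation equivalent, then \(\delta_{X_1}=\delta_{X_2}\).
\end{enumerate}
\end{thm}

The pseudo-index is the least anticanonical degree of a rational curve. The hypothesis of (iii) means that there are K\"ahler forms \(\omega_i\) on \(X_i\), a diffeomorphism \(\phi\colon X_1\to X_2\), and a path of symplectic forms from \(\omega_1\) to \(\phi^*\omega_2\). It holds for two fibers of a smooth projective family over a connected base, so (iii) contains Verni's theorem.

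Theorem \ref{thm_main} comes from three explicit formulas. Set
\begin{equation}\label{eq_tau}
\tau_X:=\max_{a\neq 0}\ \dim\Ann(a),\qquad
\tau^c_X:=\max_{a\cdot c_1(X)^{n-1}\neq 0}\dim\Ann(a),
\end{equation}
where \(a\) runs over \(H^2(X,\Q)\). For \(0\neq\beta\in H_2(X,\Z)\), consider the one-point Gromov--Witten class
\[N_\beta:=\ev_*[\overline{M}_{0,1}(X,\beta)]^{\mathrm{vir}}\in H^{4-2c_1(X)\cdot\beta}(X,\Q).\]
It vanishes unless \(c_1(X)\cdot\beta\in\{1,2\}\). Let \(\Ann^q(a)\) be the space of those \(b\in\Ann(a)\) such that \(b\cdot\beta=0\) whenever \(N_\beta\neq0\) and \(a\cdot\beta<0\), and set
\[\tau^q_X:=\max_{a\neq0}\ \dim\Ann^q(a).\]

\begin{thm}\label{thm_formulas}
Let \(X\) be a smooth Fano variety.
\begin{enumerate}[(i)]
\item We have \(\delta_X\leq\tau_X\leq\delta_X+1\). If \(\tau_X\geq3\), or if \(X\) has pseudo-index at least \(2\), then \(\delta_X=\tau_X\).
\item We have \(\delta_X\leq\tau^c_X\), with equality if \(\tau^c_X\geq2\).
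\item We always have \(\delta_X=\tau^q_X\).
\end{enumerate}
\end{thm}

So the triple \((\delta_X,\tau^c_X,\tau_X)\) either has equal entries, or is one of \((1,1,2)\), \((0,1,1)\), \((0,0,1)\). In Section \ref{sec_examples} we realize the first two by Fano fourfolds, which shows that the thresholds \(3\) and \(2\) in Theorem \ref{thm_formulas} cannot be lowered. We also show that for weak Fano manifolds even invariance in families fails. We do not know whether two homeomorphic Fano manifolds can have different defects in the cases left open by Theorem \ref{thm_main}.

Together with Casagrande's splitting theorem \cite[Theorem 3.3]{Cas12}, Theorem \ref{thm_formulas}(i) gives a purely topological criterion for being a product.

\begin{cor}
Every smooth Fano variety satisfies \(\tau_X\leq 8\). If \(\tau_X\geq4\), then \(X\simeq S\times T\) with \(S\) a del Pezzo surface of Picard number \(\tau_X+1\).
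\end{cor}

Our method extends that of \cite{Cas09} and \cite[Section 2]{Cas12}, where a Mori program is run for \(-D\), with \(D\) prime, and is controlled by the fact that the modified locus stays inside the transform of \(D\). We run it for an arbitrary class \(a\), and replace the missing divisor by the fact that the relevant classes of \(\Ann(a)\) are numerically trivial on the modified locus. The idea of detecting extremal rays by Gromov--Witten invariants is due to Ruan \cite{Rua93}; see also \cite{Wis98}.

\subsection{Outline of the article}
Section \ref{sec_ann} contains elementary facts on annihilators and on curves of anticanonical degree one. In Section \ref{sec_mmp} we analyse the Mori program of a class with nonzero annihilator. The three parts of Theorem \ref{thm_formulas} are proved in turn in Section \ref{sec_formulas}, which ends with the proof of Theorem \ref{thm_main}. The examples are in Section \ref{sec_examples}.

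\section{Annihilators of divisor classes}\label{sec_ann}

\subsection{Definitions and first remarks}
Until Section \ref{sec_examples}, \(X\) is a smooth Fano variety, so that \(H^2(X,\Q)=N^1(X)_\Q\). We write \(ab\) for the cup product, and use the same letter for a divisor and its class. For a curve class \(f\), we let \(f^\perp\subset H^2(X,\Q)\) be the space of classes of degree zero on \(f\). A class is \textit{trivial on} a closed subset if it has degree zero on every curve in that subset.

\begin{df}
For a prime divisor \(D\subset X\), let \(\delta_X(D)\) be the dimension of the space of classes in \(N^1(X)_\Q\) that are trivial on \(D\). The \textbf{Lefschetz defect} \(\delta_X\) is the maximum of the numbers \(\delta_X(D)\).
\end{df}

\begin{lem}[{\cite[Section 2.2]{Ver25}}]\label{lem_verni}
Let \(D\) be a prime divisor on a smooth projective variety \(V\) of dimension at least \(2\). A class \(b\in N^1(V)_\Q\) is trivial on \(D\) if and only if \(bD=0\) in \(H^4(V,\Q)\).
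\end{lem}

Thus \(\delta_X(D)=\dim\Ann(D)\). Since \(D\cdot(-K_X)^{n-1}>0\), we obtain
\begin{equation}\label{eq_easy}
\delta_X\leq\tau^c_X\leq\tau_X.
\end{equation}

\subsection{Lines}
By a \textit{line} we mean an irreducible rational curve of anticanonical degree one. Lines form finitely many proper families. They do not cover \(X\), because free rational curves have degree at least two.

A \textit{ruled divisor} \((E,f)\) is a prime divisor \(E\) swept out by a proper irreducible family of lines of numerical class \(f\). If \(D\neq E\) is a prime divisor, then \(D\cdot f\geq0\). If moreover \(D\cdot f=0\) and \(D\) meets \(E\), then \(D\) contains a curve of class \(f\). A ruled divisor is \textit{exceptional} if \(E\) is a smooth \(\proj^1\)-bundle with fiber \(f\) and \(E\cdot f=-1\).

\begin{lem}\label{lem_lines}
Let \(a,b\in H^2(X,\Q)\) satisfy \(ab=0\).
\begin{enumerate}[(a)]
\item If \((E,f)\) is a ruled divisor with \(a\cdot f\neq0\) and \(b\cdot f=0\), then \(b\in\Ann(E)\).
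\item If \(C\) is a line with \(a\cdot C\neq0\) and \(b\cdot C\neq0\), then there is a ruled divisor \((E,f)\) with \(f\equiv C\).
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let \(C\subset E\) be an irreducible curve which is not a line of the family. By base change of the universal family, there is a \(\proj^1\)-bundle \(S\) over a smooth projective curve and a map \(S\to E\), sending the fibers \(F\) to curves of class \(f\) and a section \(\sigma\) onto \(C\). On \(S\) we have \(b\cdot F=0\), hence \(b\equiv(b\cdot\sigma)F\). Therefore \(0=ab\cdot S=(b\cdot\sigma)(a\cdot f)\), and \(b\cdot C=0\). Now apply Lemma \ref{lem_verni}.

(b) Take an irreducible component of the space of lines containing \(C\). Let \(E\) be its locus, and let \(E_z\) be the locus of its members through a general point \(z\in E\). All curves in \(E_z\) are numerically proportional to \(C\) \cite[II.4.21]{Kol96}. So \(a\) and \(b\) are numerically nonzero multiples of an ample class on \(E_z\), and \(ab=0\) forces \(\dim E_z=1\). By \cite[IV.2.6]{Kol96} we have \(\dim E+\dim E_z\geq n\). As \(E\neq X\), it is a divisor.
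\end{proof}

\section{The Mori program of a cohomology class}\label{sec_mmp}

\subsection{Setting}
Fix \(0\neq a\in H^2(X,\Q)\). The variety \(X\) is a Mori dream space \cite{BCHM10,HK00}. We run a Mori program for \(-a\) with scaling of \(-K_X\), as in \cite[Proposition 2.4]{Cas12} and its proof. It is a sequence
\[X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_k\]
of divisorial contractions and flips of extremal rays \(R_0,\dots,R_{k-1}\). Write \(u_i\) for the transform on \(X_i\) of a class \(u\). At the end, either \(-a_k\) is nef, and hence semiample, or there is one more step, given by a ray \(R_k\) of fiber type. There are rational numbers \(0<t_0\leq t_1\leq\cdots\) such that, at every step,
\[a_i\cdot R_i>0,\qquad -K_{X_i}-t_ia_i\ \text{ is nef and vanishes on } R_i.\]
In particular every step is \(K\)-negative, and the \(X_i\) are \(\Q\)-factorial and terminal.

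Let \(\varphi_i\colon X_i\to Z_i\) be the contraction of \(R_i\), and \(\Exc\varphi_i\) the union of its fibers of positive dimension. For \(i<k\), let \(\varphi_i^+\colon X_{i+1}\to Z_i\) be the flipped contraction, or the identity if \(R_i\) is divisorial. Define
\[A_0=\emptyset,\qquad A_{i+1}=(\varphi_i^+)^{-1}\big(\varphi_i(A_i\cup\Exc\varphi_i)\big).\]
Then \(A_i\) has codimension at least two, and we identify \(X_i\setminus A_i\) with an open subset of \(X\).

Choose a common resolution \(p_i\colon W\to X_i\), which is an isomorphism over \(X_k\setminus A_k\), and put \(p=p_0\). For \(j<k\) set \(F_j=p_j^*K_{X_j}-p_{j+1}^*K_{X_{j+1}}\). By the negativity lemma \cite[Lemma 3.39]{KM98}, applied over \(Z_j\), the divisor \(F_j\) is effective with support \(p_j^{-1}(\Exc\varphi_j)\). Since \(K_{X_j}+t_ja_j\) comes from \(Z_j\), we get
\begin{equation}\label{eq_pullbacks}
\begin{gathered}
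p_i^*K_{X_i}=p^*K_X-\sum_{j<i}F_j,\qquad p_i^*a_i=p^*a+\sum_{j<i}\frac{F_j}{t_j},\\
p_i^{-1}(A_i)=\bigcup_{j<i}\Supp F_j.
\end{gathered}
\end{equation}
We note two consequences. If \(-a\) is not pseudoeffective, then \(-a_k\) is not nef, so the program ends with a step of fiber type. And if an irreducible curve \(r\subset X_i\) meets \(A_i\) without being contained in it, then its transform \(r_0\subset X\) satisfies
\begin{equation}\label{eq_degree}
-K_{X_i}\cdot r>-K_X\cdot r_0\geq1
\end{equation}
(compare \cite[Lemma 3.8]{Cas09}).

\subsection{Following the annihilator}
Fix a subspace \(B\subset\Ann(a)\). Put \(B_0=B\) and, for every step \(i\),
\[B_{i+1}=\{b\in B_i\mid b_i\cdot R_i=0\}.\]
We call step \(i\) \textit{special} if \(B_{i+1}\neq B_i\). The dimension then drops by one. We refer to these data as a \textit{program for \((a,B)\)}.

\begin{lem}\label{lem_follow}
Let \(0\leq i\leq k\) and \(b\in B_i\).
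\begin{enumerate}[(a)]
\item We have \(p_i^*b_i=p^*b\), and \(b_i\) is trivial on \(A_i\).
\item If \(b_i\cdot R_i=0\), then \(b_i\) is trivial on \(\Exc\varphi_i\).
\item If \(b_i\cdot R_i\neq0\), then the fibers of \(\varphi_i\) have dimension at most one, and \(\varphi_i\) contracts no curve contained in \(A_i\).
\end{enumerate}
\end{lem}

\begin{proof}
Statement (a) is clear for \(i=0\). Assume it for some \(i\). Then \(p^*b\) is trivial on each component of \(F_j\) for \(j<i\), so \(F_j\,p^*b=0\) by Lemma \ref{lem_verni}. By \eqref{eq_pullbacks} we get \(p_i^*a_i\;p_i^*b_i=p^*(ab)=0\). Hence
\begin{equation}\label{eq_surfaces}
a_i\cdot b_i\cdot S=0\quad\text{for every irreducible surface } S\subset X_i.
\end{equation}

Suppose \(b_i\cdot R_i\neq0\). On a fiber of \(\varphi_i\), both \(a_i\) and \(b_i\) are numerically nonzero multiples of an ample class. So the fiber contains no surface, by \eqref{eq_surfaces}. The rest of (c) follows from (a).

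Suppose \(b_i\cdot R_i=0\), so that \(b_i=\varphi_i^*b'\). An irreducible curve \(C\subset\varphi_i(\Exc\varphi_i)\) is the image of an irreducible surface \(S\subset X_i\). If \(F\) is a general fiber of \(S\to C\), then \(0=a_i\cdot b_i\cdot S=(b'\cdot C)(a_i\cdot F)\), whence \(b'\cdot C=0\). This proves (b). If \(i<k\), then \(b_{i+1}=(\varphi_i^+)^*b'\), and \(b'\) is trivial on \(\varphi_i(A_i\cup\Exc\varphi_i)\). This proves (a) for \(i+1\).
\end{proof}

\begin{prop}\label{prop_special}
\leavevmode
\begin{enumerate}[(a)]
\item If step \(i\) is special and birational, then \(E=\Exc\varphi_i\) is disjoint from \(A_i\), and defines an exceptional ruled divisor \((E,f)\) in \(X\). We have
\[a\cdot f=1/t_i>0,\qquad B_{i+1}=B_i\cap f^\perp,\qquad F_i=p^*E.\]
The only curves of \(X\) numerically equivalent to \(f\) are the fibers of \(E\). Distinct such steps give disjoint divisors.
\item If the program ends with a step of fiber type, then \(B_{k+1}=0\). If this step is special, then \(\dim Z_k=n-1\), and a general fiber of \(\varphi_k\) is a smooth rational curve \(\gamma\) disjoint from \(A_k\). As a curve in \(X\), it satisfies
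\[-K_X\cdot\gamma=2,\qquad a\cdot\gamma=2/t_k>0,\qquad B_k\not\subset\gamma^\perp.\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) Given Lemma \ref{lem_follow}(c), we can argue as in \cite[Lemma 3.9]{Cas09}. Ishii's lemma \cite[Lemma 1.1]{Ish91} says the following: for a birational \(K\)-negative elementary contraction of a terminal variety, with fibers of dimension at most one, an irreducible contracted curve containing a smooth point of the variety has anticanonical degree at most one. No contracted curve lies in \(A_i\), so by \eqref{eq_degree} none meets \(A_i\). Thus \(\varphi_i\) restricts to a birational \(K\)-negative contraction of the smooth variety \(X_i\setminus A_i\), with fibers of dimension at most one. Such a map is the blow-up of a smooth subvariety of codimension two \cite[Theorem 4.1]{AW97}.

As \(X\) and \(X_i\) are isomorphic near \(E\), the three formulas follow. The divisors contracted at earlier steps lie outside the open set \(X_i\setminus A_i\subset X\), so they do not meet \(E\). Finally, a curve \(C\equiv f\) lies in \(E\), because \(E\cdot C<0\). The transform in \(X\) of the pullback of an ample divisor of \(Z_i\) has degree zero on \(f\), hence on \(C\). So \(C\) is a fiber.

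(b) If \(b\in B_{k+1}\), then \(b_k\equiv0\) by Lemma \ref{lem_follow}(b), and so \(b=0\) by Lemma \ref{lem_follow}(a). If the step is special, the fibers are curves by Lemma \ref{lem_follow}(c). The general one misses \(A_k\), which has dimension at most \(n-2\). The assertions follow.
\end{proof}

\begin{cor}\label{cor_special}
If \(\dim B>\delta_X\), then a program for \((a,B)\) has a special step. If in addition \(\dim B\geq2\), then the first special step is birational.
\end{cor}

\begin{proof}
Suppose that no step is special. As \(B\neq0\), there is no step of fiber type, by Proposition \ref{prop_special}(b). If some step were divisorial, then by Lemma \ref{lem_follow}(a),(b) all of \(B\) would be trivial on the transform in \(X\) of the contracted divisor. This is excluded by \(\dim B>\delta_X\).

So all steps are flips, and \(-a_k\) is semiample and nonzero. Consider the contraction it defines. If the image is a curve, take a general fiber; otherwise take the pullback of a general member of a very ample multiple of the polarization. We obtain a prime divisor with class proportional to \(a_k\). Its transform in \(X\) has class proportional to \(a\). Then \(\delta_X\geq\dim\Ann(a)\geq\dim B\), a contradiction.

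The last assertion holds because a special step of fiber type has \(\dim B_k=1\).
\end{proof}

\section{Three formulas for the Lefschetz defect}\label{sec_formulas}

\subsection{The cup product}

\begin{proof}[Proof of Theorem \ref{thm_formulas}(i)]
By \eqref{eq_easy} we may assume \(\delta_X<\tau_X\). We must show that \(\tau_X=\delta_X+1\leq2\) and that \(X\) contains a line. Choose \(a\neq0\) with \(\dim\Ann(a)=\tau_X\). Changing its sign, we may assume that \(-a\) is not pseudoeffective. A program for \((a,\Ann(a))\) then ends with a step of fiber type. By Proposition \ref{prop_special}(b) it has \(\tau_X\) special steps, of which at least \(\tau_X-1\) are birational.

\textit{Step 1: \(\tau_X=\delta_X+1\leq2\).} This is clear if \(\tau_X=1\). If \(\tau_X\geq2\), we get an exceptional ruled divisor \((E,f)\) with \(a\cdot f>0\). By Lemma \ref{lem_lines}(a), \(\Ann(E)\) contains \(\Ann(a)\cap f^\perp\), which has dimension at least \(\tau_X-1\geq\delta_X\). Hence \(\delta_X=\tau_X-1\) and
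\[\Ann(E)=\Ann(a)\cap f^\perp\subset\Ann(a).\]
If \(\tau_X\geq3\), we get a second exceptional ruled divisor \((E',f')\), disjoint from \(E\), with \(a\cdot f'>0\). Then \(E'\in\Ann(E)\subset\Ann(a)\). So \(a\) is trivial on \(E'\) by Lemma \ref{lem_verni}, a contradiction.

\textit{Step 2: \(X\) contains a line.} Suppose not. Then no special step is birational, so \(\tau_X=1\) and \(\delta_X=0\). Write \(\Ann(a)=\Q b\), and consider programs for the four pairs \((\pm a,\Q b)\) and \((\pm b,\Q a)\). By Corollary \ref{cor_special}, each ends with a special step of fiber type.

In each of them \(k=0\). Indeed, otherwise \(A_k\neq\emptyset\), and a limit of general fibers has a rational component \(r\) meeting \(A_k\), with \(-K_{X_k}\cdot r\leq2\). By Lemma \ref{lem_follow}(c) and \eqref{eq_degree}, the transform of \(r\) is a line.

We have thus found four elementary contractions of \(X\) of fiber type. On their general fibers, neither \(a\) nor \(b\) vanishes, and each takes both signs. So for two of these fibers, say \(\gamma\) and \(\gamma'\), the signs of \(a\) and of \(b\) are both opposite. After rescaling \(a\) and \(b\) we have
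\[a\cdot\gamma=b\cdot\gamma=1,\qquad a\cdot\gamma'=-\lambda,\quad b\cdot\gamma'=-\mu,\qquad\lambda,\mu>0.\]

The polynomial \(P(u)=u^n\) on \(H^2(X,\Q)\) vanishes on \(\gamma^\perp\) and on \(\gamma'^\perp\). Since \(ab=0\), we have for all \(t\)
\[P(u)-P(u-ta)-P(u-tb)+P(u-ta-tb)=0.\]
For \(t=u\cdot\gamma\) the middle terms vanish. So \(P\) changes sign under the reflection \(s\) below, and likewise under \(s'\):
\[s(u)=u-(u\cdot\gamma)(a+b),\qquad s'(u)=u+(u\cdot\gamma')(a/\lambda+b/\mu).\]
The transpose \(T\) of \(ss'\) preserves the plane spanned by \(\gamma\) and \(\gamma'\). There it has determinant \(1\) and trace \((\lambda+\mu)(\lambda^{-1}+\mu^{-1})-2\geq2\), so its eigenvalues are positive. Moreover \(T\gamma=-\gamma-(\lambda^{-1}+\mu^{-1})\gamma'\) is not proportional to \(\gamma\). Hence the hyperplanes \((T^m\gamma)^\perp\) are pairwise distinct, and \(P\) vanishes on all of them. This is absurd, since \(P\neq0\).
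\end{proof}

\subsection{The first Chern class}
In this subsection we assume
\[\delta_X=1,\qquad\tau_X=2,\]
and we let \(\Scal\) be the set of nonzero classes \(x\) with \(\dim\Ann(x)=2\). Every \(x\in\Scal\) has the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item \(x\) is not proportional to the class of a prime divisor.
\item If \((E,f)\) is a ruled divisor with \(x\cdot f\neq0\), then \(\Ann(E)=\Ann(x)\cap f^\perp\), and this space has dimension one.
\item There are exceptional ruled divisors \((E,f)\) with \(x\cdot f\) of either sign.
\end{enumerate}
Indeed, (S1) and (S2) follow from \(\delta_X=1\) and Lemma \ref{lem_lines}(a), while (S3) is Corollary \ref{cor_special} for \((\pm x,\Ann(x))\).

\begin{lem}\label{lem_noline}
Let \(x,y\in\Scal\) be linearly independent, with \(xy=0\). Then every line has degree zero on \(x\) or on \(y\).
\end{lem}

\begin{proof}
Suppose not. By Lemma \ref{lem_lines}(b) there is a ruled divisor whose lines have nonzero degree on both \(x\) and \(y\). Let \(z\) span its annihilator. By (S2), \(xz=yz=0\), and \(z\) has degree zero on these lines. If \(z=\lambda x+\mu y\), then \(\lambda\mu\neq0\), so \(x^2=xy=y^2=0\). This is impossible by the Hodge index theorem, as the form \(uv\cdot(-K_X)^{n-2}\) has no isotropic plane. So \(x,y,z\) are independent. They all lie in \(\Scal\), and the annihilator of each is spanned by the other two. We show that such a triple cannot exist; from now on \(x,y,z\) play symmetric roles.

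\textit{Step 1: types.} Let \((E,f)\) be an exceptional ruled divisor such that \(f\) is nonzero on one of \(x,y,z\). By (S2) it is nonzero on at least two of them. It cannot be nonzero on all three, for then \(\Ann(E)\subset\Ann(x)\cap\Ann(y)\cap\Ann(z)=0\). We say that \((E,f)\) has \textit{type \(xz\)} if \(y\cdot f=0\), and similarly for the other types. For type \(xz\), (S2) gives \(\Ann(E)=\Q y\). Hence \(E\in\Ann(y)\), and we can write
\[E=e_x\,\frac{x}{x\cdot f}+e_z\,\frac{z}{z\cdot f},\qquad e_x+e_z=E\cdot f=-1.\]
Both \(e_x\) and \(e_z\) are nonzero by (S1). By (S3) at least two types occur, say \(xz\) and \(xy\).

\textit{Step 2: the common letter.} Let \((E,f)\) have type \(xz\), and let \((E',f')\) have type \(xy\), with coefficients \(e'_x,e'_y\). The two divisors are distinct, since their annihilators differ. So the nonzero integers
\[E\cdot f'=e_x\,\frac{x\cdot f'}{x\cdot f},\qquad E'\cdot f=e'_x\,\frac{x\cdot f}{x\cdot f'}\]
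are positive. Their product gives
\begin{equation}\label{eq_product}
e_xe'_x\geq1.
\end{equation}
Fixing \((E',f')\), the second formula shows that the sign of \(x\cdot f\) is the same for all pairs of type \(xz\). Likewise the sign of \(x\cdot f'\) is the same for all pairs of type \(xy\). By (S3) these two signs are opposite. Therefore \(e_x<0\) and \(e'_x<0\) for all such pairs.

\textit{Step 3: the other letter.} We claim that some pair of type \(xz\) has \(e_z<0\). If type \(yz\) occurs, this is Step 2 with \(z\) in place of \(x\). Otherwise (S3) gives two pairs \((E,f)\) and \((E^*,f^*)\) of type \(xz\) with \((z\cdot f)(z\cdot f^*)<0\). By Step 2, \((x\cdot f)(x\cdot f^*)>0\). If \(e_z<0\) we are done. If \(e_z>0\), then
\[E\cdot f^*=e_x\,\frac{x\cdot f^*}{x\cdot f}+e_z\,\frac{z\cdot f^*}{z\cdot f}<0.\]
So \(E^*=E\), and \(e^*_z=e_z(z\cdot f^*)/(z\cdot f)<0\). This proves the claim.

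A pair of type \(xz\) with \(e_z<0\) has \(-1<e_x<0\). In the same way, some pair of type \(xy\) has \(-1<e'_x<0\). This contradicts \eqref{eq_product}.
\end{proof}

\begin{prop}\label{prop_degree_zero}
Every \(x\in\Scal\) satisfies \(x\cdot(-K_X)^{n-1}=0\).
\end{prop}

\begin{proof}
By (S3) there is an exceptional ruled divisor \((E_0,f_0)\) with \(x\cdot f_0\neq0\). Let \(y\) span \(\Ann(E_0)\), with sign chosen so that \(-y\) is not pseudoeffective. Then \(xy=0\) by (S2), and \(y\) is independent of \(x\) because \(y\cdot f_0=0\). The space \(\Ann(y)\) contains \(x\) and \(E_0\), so \(y\in\Scal\) by (S1). Thus Lemma \ref{lem_noline} applies to \(x\) and \(y\).

\textit{Step 1: the program.} Take a program for \((y,\Ann(y))\). It ends with a step of fiber type and has two special steps. The first, of index \(i\), gives an exceptional ruled divisor \((E,f)\). We rescale \(y\) so that \(y\cdot f=1\), that is, \(t_i=1\). By Lemma \ref{lem_noline} we have \(x\cdot f=0\), hence
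\[B_{i+1}=\Ann(E)=\Q x.\]
By (S1), it follows that every prime divisor of \(X\) meets \(E\). So the second special step is not birational, and it is the last one. We obtain \(B_k=\Q x\) and a general fiber \(\gamma\) of \(\varphi_k\), with \(x\cdot\gamma\neq0\) and \(E\cdot\gamma=0\).

\textit{Step 2: \(y\cdot\gamma=1\).} The general fibers of \(\varphi_k\) lift to \(W\) and cover a dense subset of it. Let \(\Gamma\) be a limit of these curves passing through a point of \(p^{-1}(E)\). The cycle \(p_*\Gamma\equiv\gamma\) is connected, has rational components, and meets \(E\). It is not contained in \(E\), because \(x\cdot\gamma\neq0\). So it has a component \(C_1\not\subset E\) with \(E\cdot C_1>0\). As \(E\cdot\gamma=0\), it also has a component \(C_2\subset E\). Since \(-K_X\cdot\gamma=2\), we conclude that \(p_*\Gamma=C_1+C_2\) and that both curves are lines. Now \(x\cdot C_1=x\cdot\gamma\neq0\), so \(y\cdot C_1=0\) by Lemma \ref{lem_noline}.

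Let \(r\) be the component of \(\Gamma\) with \(p_*r=C_1\). Since \(p^*x\cdot r\neq0\), Lemma \ref{lem_follow}(a) shows that \(r\) lies in no \(\Supp F_j\). So \(F_j\cdot r\geq0\) for all \(j\). All components of \((p_k)_*\Gamma\) lie in the extremal ray \(R_k\). By \eqref{eq_pullbacks}, therefore,
\[2\geq-K_{X_k}\cdot(p_k)_*r=1+\sum_{j<k}F_j\cdot r\geq1+F_i\cdot r=1+E\cdot C_1\geq2.\]
Hence \((p_k)_*r\equiv\gamma\), \(F_i\cdot r=1\), and \(F_j\cdot r=0\) for \(j\neq i\). Using \eqref{eq_pullbacks} again, we get \(y\cdot\gamma=y\cdot C_1+1/t_i=1\).

\textit{Step 3: reduction to the base.} By Step 2, \(t_k=2\). Put \(L=-K_X-2y\). Then \(L_k=\varphi_k^*M\) for a nef class \(M\) on \(Z_k\), and
\begin{equation}\label{eq_L}
p^*L=p_k^*L_k+\sum_{j<k}\Big(\frac{2}{t_j}-1\Big)F_j,
\end{equation}
with nonnegative coefficients. We have \(xy=0\), \(p^*x=p_k^*x_k\), and \(F_j\,p^*x=0\) for all \(j\). Thus
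\[x\cdot(-K_X)^{n-1}=x\cdot L^{n-1}=x_k\cdot L_k^{n-1}=(x\cdot\gamma)\,M^{n-1}.\]
It remains to show that \(M\) is not big.

\textit{Step 4: \(M\) is not big.} Suppose it is. The class \(y_k-x_k/(x\cdot\gamma)\) vanishes on \(R_k\), so it equals \(\varphi_k^*u\) for some \(u\). For small rational \(\varepsilon>0\) the class \(M-\varepsilon u\) is effective. Pull it back to \(W\) and push it down to \(X\). By \eqref{eq_pullbacks} and \eqref{eq_L}, we find that
\[G:=L-\varepsilon y+\varepsilon\,\frac{x}{x\cdot\gamma}\]
is the class of an effective \(\Q\)-divisor.

By (S3), choose an exceptional ruled divisor \((E',f')\) with \((x\cdot f')(x\cdot\gamma)<0\). Then \(y\cdot f'=0\) by Lemma \ref{lem_noline}, and \(y\) is trivial on \(E'\) by Lemma \ref{lem_lines}(a). As \(x\) is trivial on \(E\), the divisor \(E\) contains no curve of class \(f'\). As \(y\) is trivial on \(E'\), the divisor \(E'\) contains no curve of class \(f\). The two divisors meet by Step 1, so \(E\cdot f'\geq1\) and \(E'\cdot f\geq1\). It follows that every prime divisor has nonnegative degree on \(f+f'\). But \(L\cdot(f+f')=0\), and therefore
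\[G\cdot(f+f')=-\varepsilon+\varepsilon\,\frac{x\cdot f'}{x\cdot\gamma}<0,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_formulas}(ii)]
Let \(X\) be any smooth Fano variety with \(\tau^c_X\geq2\), and suppose \(\delta_X<\tau^c_X\). By \eqref{eq_easy} and part (i), we have \(\delta_X=1\) and \(\tau^c_X=\tau_X=2\). This contradicts Proposition \ref{prop_degree_zero}.
\end{proof}

\subsection{Gromov--Witten invariants}
Let \(X\) again be an arbitrary smooth Fano variety.

\begin{lem}\label{lem_gw}
\leavevmode
\begin{enumerate}[(a)]
\item If \((E,f)\) comes from a birational special step, then \(N_f=E\neq0\).
\item If \(-K_X\cdot\beta=2\), then \(N_\beta\neq0\) if and only if an irreducible rational curve of class \(\beta\) passes through a general point of \(X\).
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Proposition \ref{prop_special}(a), the stable maps of class \(f\) are the embeddings of the fibers of \(E\). Their normal bundle is \(\mathcal O^{\oplus(n-2)}\oplus\mathcal O(-1)\), which has no \(H^1\). So \(\overline M_{0,1}(X,f)\simeq E\) is unobstructed, and its virtual class is its fundamental class.

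(b) Let \(U\subset X\) be a dense open set meeting no line and no non-free rational curve of anticanonical degree two \cite[II.3.11]{Kol96}. A stable map in \(\ev^{-1}(U)\) has irreducible domain, is birational onto its image, and is free. So \(\ev^{-1}(U)\) is unobstructed of pure dimension \(n\), or empty. The number \(N_\beta\) is then the degree of \(\ev\) over \(U\), which is positive exactly when \(\ev\) is dominant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_formulas}(iii)]
Let \(D\) be a prime divisor, and let \(\beta\) satisfy \(N_\beta\neq0\) and \(D\cdot\beta<0\). By Lemma \ref{lem_gw}(b), \(\beta\) cannot have anticanonical degree two. So it is the class of a line, which must lie in \(D\). Every \(b\in\Ann(D)\) then has \(b\cdot\beta=0\). Hence \(\Ann^q(D)=\Ann(D)\), and \(\delta_X\leq\tau^q_X\).

Conversely, suppose that \(B=\Ann^q(a)\) has dimension greater than \(\delta_X\), for some \(a\neq0\). By Corollary \ref{cor_special}, a program for \((-a,B)\) has a special step. Let \(\beta\) be the homology class of the curve \(f\) or \(\gamma\) given by Proposition \ref{prop_special}. Then \(a\cdot\beta<0\) and \(B\not\subset\beta^\perp\), while \(N_\beta\neq0\) by Lemma \ref{lem_gw}. This contradicts the definition of \(\Ann^q(a)\).
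\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
In case (i) we have \(\tau_{X_1}=\tau_{X_2}\), and this number is at least \(3\) if one of the defects is. In case (ii) we have \(\tau^c_{X_1}=\tau^c_{X_2}\), and this number is at least \(2\) if one of the defects is. In case (iii) we use that algebraic Gromov--Witten invariants agree with the symplectic ones \cite{LT99,Sie99}, which are constant along a path of symplectic forms. So the diffeomorphism preserves the cup product and the classes \(N_\beta\), and \(\tau^q_{X_1}=\tau^q_{X_2}\). In each case we conclude by the corresponding part of Theorem \ref{thm_formulas}.
\end{proof}

\section{Examples}\label{sec_examples}

In each example we find all annihilators from the \textit{space of relations}, by which we mean the kernel of \(\Sym^2H^2(X,\Q)\to H^4(X,\Q)\).

\subsection{A Fano fourfold with \texorpdfstring{\(\delta_X=1\) and \(\tau_X=2\)}{defect 1 and tau 2}}
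Let \(g\in\mathrm{GL}_3(\C)\) have distinct eigenvalues. The diagonal \(\Delta\) and the graph \(\Gamma\) of \(g\) meet transversally at three points of \(Y=\proj^2\times\proj^2\). So
\[X=\Bl_\Delta Y\times_Y\Bl_\Gamma Y=\{(p,\ell,p',\ell')\mid p,p'\in\ell,\ \ gp,p'\in\ell'\}\]
is a smooth fourfold in a product of four projective planes; here \(\ell,\ell'\) are lines of \(\proj^2\) in the usual sense. The hyperplane classes \(x_1,\dots,x_4\) form a basis of \(H^2(X,\Q)\). The exceptional divisors are \(E_2=x_1+x_3-x_2\) and \(E_4=x_1+x_3-x_4\). Hence \(-K_X=x_1+x_2+x_3+x_4\) is ample. The class \(x_1-x_3\) is trivial on \(E_2\) and on \(E_4\), so \(\delta_X\geq1\) and \(\tau_X\geq2\).

The variety \(X\) is cut out by four perfect pairings between cyclically consecutive factors, whose composite has distinct eigenvalues. This description is unchanged by rotating the factors. So for each \(i\in\Z/4\), forgetting the \(i\)-th factor contracts a prime divisor \(E_i=x_{i-1}+x_{i+1}-x_i\), ruled by curves \(f_i\) which form the basis dual to the \(x_i\). In particular, a prime divisor other than the \(E_i\) has class \(\sum a_ix_i\) with all \(a_i\geq0\).

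Each pair of consecutive factors maps \(X\) to a flag variety, which gives the relation \(x_i^2-x_ix_{i+1}+x_{i+1}^2=0\). These four relations span the space of relations. Indeed, the six classes \(x_1^2\), \(x_1x_3\), \(x_3^2\), \(x_1E_2\), \(x_1E_4\), \(E_2E_4\) are independent, since their intersection matrix is the direct sum of that of \(H^4(Y,\Q)\) and \(\mathrm{diag}(-1,-1,3)\). Comparing coefficients, \((\sum a_ix_i)(\sum b_ix_i)=0\) implies, for all \(i\),
\[a_ib_{i+2}+a_{i+2}b_i=0,\qquad(a_{i-1}+a_i+a_{i+1})\,b_i+a_i(b_{i-1}+b_{i+1})=0.\]
Up to rotation, the class \(a\) of a prime divisor is of one of three kinds.
\begin{itemize}
\item \(a=E_2\). The equations give \(b_2=b_4=0\) and \(b_1+b_3=0\).
\item All \(a_i\geq0\), and \(a_2=a_4=0\). They give \(b_2=b_4=0\) and \(a_1b_3+a_3b_1=0\).
\item All \(a_i\geq0\), and \(a_1+a_3\), \(a_2+a_4\) are both positive. Then \(b_2+b_4=0\) forces \(b_1=b_3=0\), and then \(b=0\).
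\end{itemize}
In every case \(\dim\Ann(a)\leq1\). So \(\delta_X=1\), and Theorem \ref{thm_formulas} gives \((\delta_X,\tau^c_X,\tau_X)=(1,1,2)\).

\subsection{A Fano fourfold with \texorpdfstring{\(\delta_X=0\) and \(\tau^c_X=1\)}{defect 0 and tau-c 1}}
Let \(V\subset\proj^7\) be the smooth quintic del Pezzo fourfold. Its Picard group is generated by the hyperplane class \(H\), and \(-K_V=3H\). It contains a connected one-parameter family of planes, any two of which meet in a single point; see \cite[Proposition 3.4]{PZ16}. Let \(\Pi_1,\Pi_2\) be two of them, and \(\Pi\) their common class. They meet transversally, so
\[X=\Bl_{\Pi_1}V\times_V\Bl_{\Pi_2}V\subset V\times\proj^4\times\proj^4\]
is smooth. If \(E_1,E_2\) are the exceptional divisors, then \(-K_X=H+(H-E_1)+(H-E_2)\) is very ample.

By adjunction the normal bundle of \(\Pi_i\) has \(c_1=0\). The blow-up formula then gives \(E_1^2=-\Pi=E_2^2\). The classes \(H^2,\Pi,HE_1,HE_2,E_1E_2\) are independent, as their intersection matrix is
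\[\begin{pmatrix}5&1\\1&1\end{pmatrix}\oplus\mathrm{diag}(-1,-1,1).\]
So the space of relations is spanned by \((E_1+E_2)(E_1-E_2)\). The only classes with nonzero annihilator are therefore the multiples of \(E_1\pm E_2\), and \(\tau_X=1\). Since \(E_1+E_2\) is effective, also \(\tau^c_X=1\).

A prime divisor \(D\) proportional to \(E_1\pm E_2\) would have \(D\cdot H^3=0\). It would then be \(E_1\) or \(E_2\), which is absurd. Hence \((\delta_X,\tau^c_X,\tau_X)=(0,1,1)\).

\subsection{A family of weak Fano fivefolds}
Let \(\omega_t\), for \(t\) near \(0\) in \(\C\), be a linear family of symplectic forms on \(\C^4\), with \(\omega_t\) not proportional to \(\omega_0\) for \(t\neq0\). Let \(X_t\) be the variety of triples \((p,\ell,\ell')\), where \(p\in\proj^3\) and \(\ell,\ell'\) are projective lines through \(p\), isotropic for \(\omega_0\) and \(\omega_t\) respectively. It is the fiber product over \(\proj^3\) of two projectivized null-correlation bundles, and the \(X_t\) form a smooth family.

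Let \(h\) be the hyperplane class of \(\proj^3\), and let \(h+\xi\) and \(h+\xi'\) be the Pl\"ucker classes of \(\ell\) and \(\ell'\). The classes \(h,\xi,\xi'\) form a basis of \(H^2(X_t,\Q)\), and the space of relations is spanned by \(\xi^2+h^2\) and \(\xi'^2+h^2\). The class \(-K_{X_t}=2(h+\xi)+2(h+\xi')\) is nef, and it is big because \((2h+\xi+\xi')^5=80\). Up to a scalar, the only relation that factors over \(\Q\) is \((\xi+\xi')(\xi-\xi')\). By Lemma \ref{lem_verni}, the defect is \(1\) if some prime divisor is proportional to \(\xi\pm\xi'\), and \(0\) otherwise.

For \(t=0\), the class \(\xi-\xi'\) is trivial on the divisor \(\{\ell=\ell'\}\), so \(\delta_{X_0}=1\).

Let \(t\neq0\). The class \(\xi-\xi'\) takes both signs on the rulings of the fibers of \(X_t\to\proj^3\), and \(\xi+\xi'\) is positive on them. Now fix \(\ell\) isotropic for \(\omega_0\) but not for \(\omega_t\), and a point \(q\) on the \(\omega_t\)-orthogonal of \(\ell\). The curve \(\{(p,\ell,\langle p,q\rangle)\mid p\in\ell\}\) has degree \(-1\) on \(\xi\) and \(0\) on \(\xi'\), and such curves cover a dense subset of \(X_t\). So no nonzero multiple of \(\xi\pm\xi'\) is effective, and \(\delta_{X_t}=0\). Thus ampleness of \(-K_X\) cannot be weakened to nefness and bigness, either in Theorem \ref{thm_main}(iii) or in Verni's theorem.

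\end{document}
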